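\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A note on $S(t)$ and the maximum modulus principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M26, 30C80}

\begin{document}

\begin{abstract}
We give a short proof of the bound of Goldston and Gonek, conditional on the
Riemann Hypothesis, for the number of zeros of the zeta-function in an
interval. The maximum modulus principle shows that a small power of $\zeta(s)$
stays in the disc $|w-1|\le 1$, and this yields the best known constant $1/4$
in the bound for $S(t)$. The proof uses no explicit formula, no extremal
functions, and no sum over zeros.
\end{abstract}

\maketitle

\section{Introduction}

The Riemann Hypothesis (RH) is in force everywhere in this note.

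Write $N(t)$ for the number of zeros $\frac12+i\gamma$ of $\zeta(s)$ with
$0<\gamma\le t$, counted with multiplicity. By RH, the branch of $\log\zeta(s)$
given by the Euler product continues analytically to the region
$\re s>\frac12$, $\im s>0$, and across every point of the upper half of the
critical line that is not a zero. Its imaginary part is $\arg\zeta(s)$. Put
$S(t)=\frac1\pi\arg\zeta(\frac12+it)$ when $t$ is not an ordinate, and at an
ordinate let $S(t)$ be the mean of its two one-sided limits. The Riemann--von
Mangoldt formula \cite[Theorem 9.3]{T} states that, for $t\ge2$ not an
ordinate,
\begin{equation}
N(t)=M(t)+S(t)+O\Big(\frac1t\Big),\qquad
M(t)=\frac{t}{2\pi}\log\frac{t}{2\pi}-\frac{t}{2\pi}+\frac78 . \label{1.1}
\end{equation}
Littlewood \cite{L} showed that RH implies $S(t)\ll\log t/\log\log t$. The
purpose of this note is to give a simple proof of the following refinement,
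which is the main theorem of Goldston and Gonek \cite{GG}.

\begin{theorem}
Suppose that RH holds. As $t\to\infty$, uniformly for $0<h\le\sqrt t$,
\begin{equation}
\Big|N(t+h)-N(t)-\frac{h}{2\pi}\log\frac{t}{2\pi}\Big|
\le\Big(\frac12+o(1)\Big)\frac{\log t}{\log\log t}. \label{1.2}
\end{equation}
\end{theorem}

Goldston and Gonek inserted Selberg's majorants and minorants of an interval
into the Guinand--Weil explicit formula. From \eqref{1.2} they inferred that
$|S(t)|\le(\frac12+o(1))\log t/\log\log t$. Carneiro, Chandee and Milinovich
\cite{CCM1} lowered the last constant to $\frac14$, and in \cite{CCM2} they
found a shorter proof, the simplest earlier one that we know. Carneiro, Chirre
and Milinovich \cite{CChM} later improved the term $o(1)$. All these arguments
depend on the explicit formula and on the construction of extremal functions of
exponential type. We dispense with both, and prove the theorem of \cite{CCM1}
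in the following form.

\begin{theorem}
Suppose that RH holds. For all large $t$,
\begin{equation}
|S(t)|\le B(t):=\frac{\log t}{4\log\log t-8\log\log\log t}. \label{1.3}
\end{equation}
\end{theorem}

Theorem 1 follows at once. By \eqref{1.1} and \eqref{1.3} we have
$|N(t)-M(t)|\le B(t)+1$ for large $t$ that are not ordinates, and hence for all
large $t$, since $N$ is continuous from the right. Uniformly for
$0<h\le\sqrt t$, Taylor's formula gives
\[
M(t+h)-M(t)=\frac{h}{2\pi}\log\frac{t}{2\pi}+O(1).
\]
The left side of \eqref{1.2} is therefore at most
\[
B(t+h)+B(t)+O(1)=\Big(\frac12+o(1)\Big)\frac{\log t}{\log\log t}.
\]

We also recover the two consequences drawn in \cite{GG}.

\begin{corollary}
Suppose that RH holds. Let $\frac12+i\gamma$ be a zero of multiplicity
$m(\gamma)$, and let $\gamma'$ be the least ordinate exceeding $\gamma$. As
$\gamma\to\infty$,
\[
m(\gamma)\le\Big(\frac12+o(1)\Big)\frac{\log\gamma}{\log\log\gamma}
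\qquad\text{and}\qquad
\gamma'-\gamma\le\frac{\pi+o(1)}{\log\log\gamma}.
\]
\end{corollary}

The first bound comes from \eqref{1.2} with $h=1/\log\gamma$ and
$t=\gamma-h$. For the second, apply \eqref{1.2} with $t=\gamma$ and let $h$
increase to $\min(1,\gamma'-\gamma)$.

The idea behind Theorem 2 is to show that
\begin{equation}
|1-\zeta(\sigma+it)^{\alpha}|\le1,\qquad \alpha=\frac1{2B(t)}, \label{1.4}
\end{equation}
as $\sigma$ runs from a point just beyond $1$ down to $\frac12$. The disc
$|1-w|\le 1$ lies in the closed right half-plane, so $\alpha\arg\zeta$ cannot
pass $\pm\pi/2$.

The model for \eqref{1.4} is a theorem of Marx \cite{Ma} and Strohh\"acker
\cite{St} on starlike functions. It can be phrased as follows: if $g$ is
analytic and zero-free in the unit disc, $g(0)=1$, and
$\re\,(wg'(w)/g(w))<\frac12$, then $|1-g(w)|\le|w|$. Lemma 2 below is a local
analogue, with $e^{-\lambda z}$ in the role of $w$, and we prove it directly.
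The device of examining the logarithmic derivative at a boundary maximum is
known as Jack's lemma \cite{J}, and is a standard route to theorems of this
kind; see Miller and Mocanu \cite{MM}. The use of a maximum principle to carry
bounds from $\re s>1$ towards the critical line already appears in Littlewood's
deduction of the Lindel\"of Hypothesis from RH \cite[Theorem 14.2]{T}. What we
have not found in the literature is Lemma 2 itself and its application to a
power of $\zeta(s)$.

\section{Proof of Theorem 2}

Two lemmas are needed. The first collects the three textbook facts about
$\zeta(s)$ that enter the proof.

\begin{lemma}
Let $u\ge2$. Then
\begin{enumerate}
\item[$i)$] $|\log\zeta(1+\eta+iu)|\le\log(1+1/\eta)$ for $\eta>0$;
\item[$ii)$] $\zeta(\sigma+iu)\ll u$ for $\frac12\le\sigma\le2$;
\item[$iii)$] $\displaystyle
\re\frac{\zeta'}{\zeta}\Big(\frac12+iu\Big)
=-\frac12\log\frac{u}{2\pi}+O\Big(\frac1u\Big)$ if $u$ is not an ordinate.
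\end{enumerate}
\end{lemma}

\begin{proof}
By the Euler product the left side of $i)$ is at most $\log\zeta(1+\eta)$, and
$\zeta(1+\eta)\le1+1/\eta$. Part $ii)$ is read off from the formula
$\zeta(s)=\frac{s}{s-1}-s\int_1^\infty\{v\}v^{-s-1}\,dv$, valid for $\re s>0$.
By the functional equation, $\pi^{-s/2}\Gamma(s/2)\zeta(s)$ is real on the
critical line, so its logarithmic derivative is purely imaginary there. Thus
\[
\re\frac{\zeta'}{\zeta}\Big(\frac12+iu\Big)
=\frac12\log\pi-\frac12\re\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{iu}2\Big),
\]
and Stirling's formula gives $iii)$.
\end{proof}

\begin{lemma}
Let $0<a<1$ and $H,\lambda>0$, and let $R$ be the rectangle of points $z=x+iy$
with $0\le x\le a$ and $|y|\le H$. Let $f$ be continuous on $R$ and analytic in
its interior. Suppose that at each point $iy$ of the left side where
$f(iy)\ne0$, the function $f$ extends analytically to a neighborhood and
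\begin{equation}
\re\frac{f'}{f}(iy)\ge-\frac\lambda2. \label{2.1}
\end{equation}
Put
\[
G(z)=\frac{1-f(z)}{1-z}\,e^{\lambda z}.
\]
If $|G|\le1$ on the other three sides of $R$, then $|G|\le1$ throughout $R$.
\end{lemma}

\begin{proof}
Suppose not. By the maximum modulus principle, $|G|$ attains its maximum over
$R$ at a point $z_0=iy_0$ with $|y_0|<H$, and $|G(z_0)|>1$. This means that
$|1-f(z_0)|>|1-z_0|\ge1$. Hence $f(z_0)\ne0$, so that $G$ is analytic at $z_0$,
and the number $q=1/(1-f(z_0))$ satisfies
\begin{equation}
|q|\le|q(1-z_0)|<1. \label{2.2}
\end{equation}

At the maximum we have
\[
\im\frac{G'}{G}=-\frac{\partial}{\partial y}\log|G|=0,\qquad
\re\frac{G'}{G}=\frac{\partial}{\partial x}\log|G|\le0 .
\]
So $(G'/G)(z_0)=-\kappa$ for some real $\kappa\ge0$; that is,
\[
\frac{f'(z_0)}{1-f(z_0)}=\lambda+\kappa+\frac1{1-z_0}.
\]
Dividing by $1-q=-f(z_0)/(1-f(z_0))$, we get
\begin{equation}
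-\frac{f'}{f}(z_0)=\frac{\lambda+\kappa}{1-q}+\frac{1}{(1-z_0)(1-q)}.
\label{2.3}
\end{equation}
Since $\re z_0=0$, it follows from \eqref{2.2} that
\[
\re\frac1{1-q}=\frac12+\frac{1-|q|^2}{2|1-q|^2}>\frac12
\]
and
\[
\re\big((1-z_0)(1-q)\big)=1-\re\big(q(1-z_0)\big)>0 .
\]
Thus the first term on the right of \eqref{2.3} has real part greater than
$\lambda/2$, and the second has positive real part. This contradicts
\eqref{2.1}.
\end{proof}

We turn to Theorem 2. As $B$ is continuous, it is enough to treat large $t$
that are not ordinates. Set
\[
\ell=\log\log t,\qquad \lambda=2\ell-4\log\ell,\qquad
\alpha=\frac{\lambda}{\log t}=\frac{1}{2B(t)},
\]
and apply Lemma 2 with $a=\frac12+\frac1\ell$, $H=\frac t2$, and
\[
f(z)=\exp\big(\alpha\log\zeta(\tfrac12+it+z)\big).
\]
By RH, the only zeros of $\zeta(\frac12+it+z)$ in $R$ lie on the left side, and
$f$ is analytic at every other point of $R$. At these zeros we put $f=0$. Since
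$|f(z)|=|\zeta(\frac12+it+z)|^\alpha$, this makes $f$ continuous on $R$. Note
also that
\begin{equation}
|e^{\lambda z}|\le e^{\lambda a}\le e^{\lambda/2+2}
=\frac{e^2\log t}{\ell^2}\qquad(z\in R). \label{2.4}
\end{equation}
We now check the sides of $R$ in turn.

On the left side we have $\frac t2\le t+y\le\frac{3t}2$. Where $f(iy)\neq0$,
Lemma 1 $iii)$ gives
\[
\re\frac{f'}{f}(iy)
\ge-\frac\alpha2\Big(\log\frac{3t}{4\pi}+O\Big(\frac1t\Big)\Big)
\ge-\frac\alpha2\log t=-\frac\lambda2 ,
\]
which is \eqref{2.1}.

On the right side, Lemma 1 $i)$ gives
\begin{equation}
\big|\alpha\log\zeta(\tfrac12+it+z)\big|
\le\frac{2\ell\log(1+\ell)}{\log t}=o(1). \label{2.5}
\end{equation}
Hence $1-f(z)\ll\ell\log\ell/\log t$. Here $|1-z|\ge1-a\ge\frac14$, so
\eqref{2.4} shows that $G(z)\ll(\log\ell)/\ell=o(1)$.

On the top and bottom, Lemma 1 $ii)$ gives
$f(z)\ll t^\alpha=e^\lambda\le\log^2t$. Here $|1-z|\ge\frac t2$, so
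\eqref{2.4} shows that $G(z)\ll(\log^3t)/t=o(1)$.

For large $t$, therefore, Lemma 2 yields $|G|\le1$ on $R$. On the real axis
this says that
\begin{equation}
|1-f(x)|\le(1-x)e^{-\lambda x}\le1\qquad(0\le x\le a), \label{2.6}
\end{equation}
which is \eqref{1.4}. Because $t$ is not an ordinate, $f(x)\ne0$ on this
segment, and so $\re f(x)>0$ by \eqref{2.6}. Consequently the continuous
function $\alpha\arg\zeta(\frac12+x+it)$ does not take either of the values
$\pm\pi/2$ for $0\le x\le a$. By \eqref{2.5} it lies between them at $x=a$, so
it also lies between them at $x=0$, where it equals $\alpha\pi S(t)$. Hence
\[
|S(t)|<\frac1{2\alpha}=B(t).
\]
This proves Theorem 2, and with it Theorem 1. \qed

\medskip

We remark that \eqref{2.6} also gives $|f(0)|\le2$, so that
\[
\log|\zeta(\tfrac12+it)|\le\frac{\log2}{\alpha}
=\Big(\frac{\log2}{2}+o(1)\Big)\frac{\log t}{\log\log t}.
\]
This is the bound of Chandee and Soundararajan \cite{CS}, whose proof required
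a different extremal function from the ones used for $S(t)$.

\end{document}
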